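# A short proof of existence and convergence of least energy solutions for the pure Neumann Lane–Emden system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saldaña, Schiera and Tavares proved that least energy solutions of the pure Neumann Lane–Emden system exist and converge as the exponents vary, up to the sign nonlinearity and up to part of the critical hyperbola. We give a short proof of their theorem. One differential inequality for rearrangements gives a uniform $L^\infty$ bound in every regime, and the Arzelà–Ascoli theorem then gives convergence. The strict inequality needed on the critical hyperbola follows from the maximum principle. It holds whenever $\max\{p,q\}<N$, which enlarges the known range for $N\ge 6$.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a smooth bounded domain. Put $\phi_p(t)=|t|^p\operatorname{sign}t$, so that $\phi_0=\operatorname{sign}$, with $\operatorname{sign}0=0$. For $p\ge0$ and $q>0$ consider

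$$-\Delta u=\phi_q(v),\quad -\Delta v=\phi_p(u)\ \text{ in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega. \tag{1}$$

Throughout, we write

$$a=\frac p{p+1},\qquad b=\frac q{q+1},\qquad \tau=a+b-1=\frac{pq-1}{(p+1)(q+1)}.$$

The pair $(p,q)$ is *subcritical* if $\tau<2/N$ and *critical* if $\tau=2/N$. We always assume $\tau\le 2/N$.

Solutions are strong solutions: $u\in W^{2,1/b}(\Omega)$ and $v\in W^{2,1/a}(\Omega)$. For $p=0$ the second condition means $v\in W^{2,r}(\Omega)$ for all $r<\infty$. Let $c_{p,q}$ be the infimum of

$$I_{p,q}(u,v)=\int_\Omega\Big(\nabla u\cdot\nabla v-\frac{|u|^{p+1}}{p+1}-\frac{|v|^{q+1}}{q+1}\Big)$$

over the nontrivial solutions of (1). The minimizers are the *least energy solutions*. For $pq=1$ let

$$\mu_{1,q}=\inf\Big\{\|\Delta w\|_{1/b}:\ w\in W^{2,1/b}(\Omega),\ \partial_\nu w=0,\ \|w\|_{p+1}=1,\ \int_\Omega\phi_p(w)=0\Big\}.$$

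Put $\mathcal H=\{pq=1\}$. Let $\mathcal A'$ consist of all subcritical pairs, including those with $p=0$, and of the critical pairs with $\max\{p,q\}<N$.

**Theorem.** *The level $c_{p,q}$ is achieved for every $(p,q)\in\mathcal A'\setminus\mathcal H$ and is continuous on this set. Let $(p_n,q_n)\in\mathcal A'\setminus\mathcal H$ converge to $(p,q)\in\mathcal A'$, and let $(u_n,v_n)$ be corresponding least energy solutions.*

*(i) If $pq\neq1$, a subsequence converges to a least energy solution $(u,v)$ for $(p,q)$, in the following sense:*

- *$u_n\to u$ in $C^{2,\zeta}(\overline\Omega)$ for all $0<\zeta<\min\{q,1\}$;*
- *if $p>0$, then $v_n\to v$ in $C^{2,\eta}(\overline\Omega)$ for all $0<\eta<\min\{p,1\}$;*
- *if $p=0$, then $v_n\to v$ in $C^{1,\eta}(\overline\Omega)$ for all $0<\eta<1$.*

*(ii) If $pq=1$ and $\mu_{1,q}\ne1$, then $(\|u_n\|_\infty,\|v_n\|_\infty,c_{p_n,q_n})$ has the following limit.*

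| | $p_nq_n\to1^+$ | $p_nq_n\to1^-$ |
|---|---|---|
| $\mu_{1,q}>1$ | $(\infty,\infty,+\infty)$ | $(0,0,0)$ |
| $\mu_{1,q}<1$ | $(0,0,0)$ | $(\infty,\infty,-\infty)$ |

### Previous results

Existence is due to Saldaña and Tavares [ST1] for subcritical $p,q>0$. Pistoia, Schiera and Tavares [PST] proved it for critical pairs with

$$p,q>\tfrac73\ \ (N=4),\qquad p,q>\tfrac{17}{13}\ \ (N=5),\qquad p,q>\tfrac{N+2}{2(N-2)}\ \ (N\ge6), \tag{2}$$

and also, for $N=5,6$, when $p$ or $q$ is close to $1$. The scalar equation was treated in [CK, PW, ST2].

The theorem above, with critical pairs restricted by (2), is the main result of Saldaña, Schiera and Tavares [SST, Theorem 1.1]. The preprint writes "$\infty$" for the last energy limit. This must be read as $-\infty$, because $c_{p,q}<0$ when $pq<1$.

Our range contains theirs. On the critical hyperbola, for $N\ge4$,

$$\max\{p,q\}<N\iff\min\{p,q\}>\frac{3N+2}{N^2-2N-2}.$$

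This threshold equals $7/3$ for $N=4$ and $17/13$ for $N=5$. For $N\ge6$ it is strictly smaller than $\frac{N+2}{2(N-2)}$, because $N^3-6N^2+2N+4>0$.

The proof in [SST] is the only one I know of. It moves between (1), a dual problem and a fourth order eigenvalue problem. It treats $p=0$ by a separate nonsmooth minimization, and it has separate convergence arguments for subcritical limits, critical limits and $p=0$. It also imports three results from [PST]:

- compactness of maximizing sequences, which rests on a second order Cherrier inequality;
- regularity of critical solutions, whose contraction argument is then redone uniformly in $n$;
- a strict inequality for the dual level, obtained from delicate asymptotic estimates.

### What is new

1. A single estimate (Proposition 5) gives both boundedness and compactness in all regimes. It needs no bootstrap, contraction, blow-up or concentration-compactness argument.
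2. The strict inequality (Proposition 6) follows from a comparison argument, with no curvature expansion, and holds in the larger range above.
3. The dual problem is used also at $p=0$, where it is posed in $L^\infty$. The fourth order equation and the nonsmooth minimization are not needed.

No result of [SST], [PST] or [ST1] is used. The dual quotient and the rescaling in Lemma 1 are standard [CK, ST1, PST, WZ], and the observation in Lemma 2 appears in [SST]. Lemma 4 is Talenti's level set argument [T]; see [MS] for Neumann problems. Placing a bubble at a boundary point of positive curvature follows [CK, PST]. Reaching the critical case from below is the Yamabe–Trudinger–Aubin scheme.

## 2. Classical tools

A bar denotes the mean over $\Omega$, and $L^r_0$ is the space of functions in $L^r(\Omega)$ with mean zero. The volume of the unit ball is $\omega_N$. Besides textbook analysis, we use the following facts. The last two are needed only for critical pairs.

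**(A) Linear theory** [ADN, GT]. For $h\in L_0^r$, $1<r<\infty$, there is a unique $Kh\in W^{2,r}(\Omega)$ of mean zero with $-\Delta Kh=h$ and $\partial_\nu Kh=0$. The operator $K$ is bounded from $L^r_0$ to $W^{2,r}$, and from mean zero functions in $C^{0,\zeta}$ to $C^{2,\zeta}$. By Sobolev's embedding, $K:L_0^{1/b}\to L^{p+1}$ is bounded, and it is compact if $\tau<2/N$. Integration by parts and density give

$$\int_\Omega fKg=\int_\Omega\nabla Kf\cdot\nabla Kg=\int_\Omega gKf\qquad(f\in L_0^{1/a},\ g\in L_0^{1/b}). \tag{3}$$

**(B) Isoperimetry for small volumes** [BR, Proposition 2.1]. For small volumes, the relative isoperimetric profile of $\Omega$ is asymptotic to that of a half-space. Explicitly, let $P(t)=N\omega_N^{1/N}t^{1-1/N}$ be the perimeter of a ball of volume $t$. For each $k>2^{2/N}$ there is $0<\delta<\min\{1,|\Omega|\}$ such that

$$P(|E|)^2\le k\operatorname{Per}(E;\Omega)^2\qquad\text{if }E\subset\Omega,\ 0<|E|\le\delta.$$

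This is trivial for $N=1$.

**(C) The Hardy–Littlewood–Sobolev inequality.** Let $N\ge3$, let $\Gamma$ be the Newtonian kernel, and let $2/N<b<1$. The map $h\mapsto\Gamma*h$ from $L^{1/b}(\mathbb R^N)$ to $L^{1/(b-2/N)}(\mathbb R^N)$ has finite norm

$$H(b)=\sup\iint F_1(x)^{1+2/N-b}\,\Gamma(x-y)\,F_2(y)^b\,dx\,dy,$$

where the supremum is over probability densities $F_1,F_2$. This formula shows that $H$ is convex, hence continuous, and that $H(a)=H(b)$ for critical pairs.

For a critical pair the norm is attained [Lb], [Ls, Corollary I.2]. This yields positive, radially decreasing $U,V\in C^2(\mathbb R^N)$ with

$$-\Delta U=V^q,\qquad-\Delta V=U^p,\qquad\int_{\mathbb R^N}U^{p+1}=\int_{\mathbb R^N}V^{q+1}=H(b)^{-N/2}=:m_0 .$$

If $q\le p$, then by [HV, Theorem 2], as $r=|x|\to\infty$,

$$V=O(r^{2-N}),\qquad U=O\big(r^{-\min\{N-2,\,(N-2)q-2\}}\log r\big).$$

**(D) A maximum principle.** Let $N\geq3$, $w\in C^2(\overline\Omega)$ and $\sigma\ge0$. If $-\Delta w\le\sigma$ in $\Omega$ and $\partial_\nu w\le\sigma$ on $\partial\Omega$, then $w\le\bar w+C_\Omega\sigma$.

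To see this, use Green's formula

$$w(x)-\bar w=\int_\Omega G(x,\cdot)(-\Delta w)+\int_{\partial\Omega}G(x,\cdot)\,\partial_\nu w$$

and the standard bounds $-C\le G(x,y)\le C|x-y|^{2-N}$ for the Neumann Green function. Adding a constant to $G$ does not change the formula, so we may take $G\ge0$, and the claim follows. The upper bound on $G$ is in [DRW, Proposition 9]. The lower bound holds because $G=\int_0^\infty(h_t-|\Omega|^{-1})\,dt$, where the Neumann heat kernel $h_t$ is nonnegative and tends uniformly to $|\Omega|^{-1}$ at an exponential rate.

## 3. Ground states

Define $\Lambda=\Lambda(p,q)\in(0,\infty)$ by

$$\frac1\Lambda=\sup\Big\{\frac{\int_\Omega fKg}{\|f\|_{1/a}\|g\|_{1/b}}:\ 0\ne f\in L_0^{1/a},\ 0\neq g\in L_0^{1/b}\Big\}, \tag{4}$$

with $1/a=\infty$ when $p=0$. By density it suffices to take bounded $f$ and $g$. Each quotient is then continuous in $(p,q)$, also at $p=0$. Hence **$\Lambda$ is upper semicontinuous**.

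An *eigenpair* with eigenvalue $\lambda>0$ is a strong solution of

$$-\Delta u=\lambda\phi_q(v),\quad-\Delta v=\lambda\phi_p(u),\quad\partial_\nu u=\partial_\nu v=0,\quad\|u\|_{p+1}=\|v\|_{q+1}=1. \tag{5}$$

It is a *ground state* if $\lambda=\Lambda$.

**Lemma 1.** *Every eigenvalue satisfies $\lambda\ge\Lambda$. Suppose that a ground state exists. If $pq=1$, then $\mu_{1,q}=\Lambda$. If $pq\ne1$ and $m=\Lambda^{1/\tau}$, then $c_{p,q}=\tau m$, and the least energy solutions are exactly the pairs*

$$\big(m^{1/(p+1)}u,\ m^{1/(q+1)}v\big) \tag{6}$$

*with $(u,v)$ a ground state.*

*Proof.* Let $w\in W^{2,1/b}(\Omega)$ satisfy $\partial_\nu w=0$, $\|w\|_{p+1}=1$ and $\int_\Omega\phi_p(w)=0$. Then $\|\phi_p(w)\|_{1/a}=1$, so

$$1=\int_\Omega\phi_p(w)K(-\Delta w)\le\Lambda^{-1}\|\Delta w\|_{1/b}.$$

For an eigenpair we may take $w=u$, and $\|\Delta u\|_{1/b}=\lambda$. This proves $\lambda\geq\Lambda$ and the claim about $\mu_{1,q}$.

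Now let $\tau\neq0$. By (3), for a nontrivial solution of (1) the integrals $\int\nabla u\cdot\nabla v$, $\int|u|^{p+1}$ and $\int|v|^{q+1}$ have a common value $m>0$. Its energy is therefore $\tau m$. The scaling (6) identifies the solutions having a given value $m$ with the eigenpairs having eigenvalue $\lambda=m^\tau$. The energy $\tau\lambda^{1/\tau}$ is strictly increasing in $\lambda$ for either sign of $\tau$, so it is least exactly when $\lambda=\Lambda$. ∎

The next lemma is all that the sign nonlinearity requires.

**Lemma 2.** *Let $u,v\in W^{2,1}(\Omega)$ satisfy $-\Delta u=\lambda\phi_q(v)$ and $-\Delta v=\lambda f$, with $\lambda>0$. If $f=\phi_p(u)$ a.e. on $\{u\ne0\}$, then $f=\phi_p(u)$ a.e. in $\Omega$.*

*Proof.* The Laplacian of a $W^{2,1}$ function vanishes a.e. on the zero set of that function (apply [GT, Lemma 7.7] twice). So a.e. on $\{u=0\}$ we obtain successively $\Delta u=0$, $v=0$, $\Delta v=0$ and $f=0$. ∎

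**Lemma 3.** *A ground state exists for every subcritical pair, including $p=0$.*

*Proof.* The closed unit balls of $L^{1/a}_0$ and $L_0^{1/b}$ are sequentially weak-$*$ compact, and $K:L_0^{1/b}\to L^{p+1}$ is compact. Hence $\int fKg$ attains its maximum $1/\Lambda$ on their product, at some $(f,g)$.

The dual of $L^{p+1}(\Omega)/\mathbb R$ is $L_0^{1/a}$, also for $p=0$. Maximality in $f$ therefore says that $\min_{c\in\mathbb R}\|Kg+c\|_{p+1}=1/\Lambda$. With a minimizing $c$, the function $u=\Lambda(Kg+c)$ satisfies $\|u\|_{p+1}=1=\int fu$. In the same way, some $v=\Lambda(Kf+c')$ satisfies $\|v\|_{q+1}=1=\int gv$.

Equality in Hölder's inequality gives $g=\phi_q(v)$ in $\Omega$ and $f=\phi_p(u)$ on $\{u\ne0\}$. By Lemma 2, (5) holds with $\lambda=\Lambda$. ∎

## 4. The uniform bound

Let $w^*$ denote the right continuous decreasing rearrangement of $|w|$ on $(0,|\Omega|)$.

**Lemma 4.** *Let $k,\delta$ be as in (B), and let $a,b\in[0,1)$ with $\tau=a+b-1\le2/N$. Suppose that $w\in W^{2,\beta}(\Omega)$ for some $\beta>1$, that $\partial_\nu w=0$, and that $h=-\Delta w\in L^{1/b}(\Omega)$. Then, for $0<s<\delta$,*

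$$\|w^*-w^*(s)\|_{L^{1/(1-a)}(0,s)}\le L\,s^{2/N-\tau}\,\|h^*\|_{L^{1/b}(0,s)}. \tag{7}$$

*One may take $L=kC_N/(2/N-\tau)$ if $\tau<2/N$, and one may take $L=kH(b)$ if $b>2/N$.*

*Proof.* Put $\Psi(t)=P(t)^{-2}\int_0^th^*$. We first show that

$$w^*(r)-w^*(s)\le k\int_r^s\Psi(t)\,dt\qquad(0<r<s<\delta). \tag{8}$$

We may assume that $w$ is smooth. Indeed, one can approximate $h$ in $L_0^\beta$ by smooth functions and use (A), together with the fact that rearrangement is an $L^1$ contraction. In the limit this gives (8) for a.e. $r,s$, hence for all $r,s$ by right continuity.

Let $\rho(\ell)=|\{|w|>\ell\}|$ and $\Sigma_\ell=\{x\in\Omega:|w|=\ell\}$. For a.e. $\ell>0$, the divergence theorem with $\partial_\nu w=0$ and the coarea formula give

$$\int_{\Sigma_\ell}|\nabla w|=\int_{\{|w|>\ell\}}h\operatorname{sign}w\le\int_0^{\rho(\ell)}h^*,\qquad\int_{\Sigma_\ell}\frac1{|\nabla w|}\le-\rho'(\ell).$$

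For $w^*(s)<\ell<w^*(r)$ we have $r<\rho(\ell)\le s$. The Cauchy–Schwarz inequality and (B) then give $1\le-k\,\rho'(\ell)\,\Psi(\rho(\ell))$ for a.e. such $\ell$. Integrating in $\ell$ proves (8).

Suppose $\tau<2/N$. By (8) and Minkowski's integral inequality, the left side of (7) is at most $k\int_0^st^{1-a}\Psi(t)\,dt$. By Hölder's inequality,

$$t^{1-a}\Psi(t)\le C_N\,t^{2/N-\tau-1}\|h^*\|_{L^{1/b}(0,s)}.$$

This gives the first value of $L$.

Suppose $b>2/N$. Let $h^\#(x)=h^*(\omega_N|x|^N)$ on the centred ball of volume $s$, and let $h^\#=0$ outside it. At points with $\omega_N|x|^N=r<s$, the radial potential of $h^\#$ is

$$\Gamma*h^\#(x)=\int_r^\infty P(t)^{-2}\Big(\int_0^{\min\{t,s\}}h^*\Big)dt\ge\int_r^s\Psi(t)\,dt .$$

By (8) and (C), the norm of $w^*-w^*(s)$ in $L^{1/(b-2/N)}(0,s)$ is at most $kH(b)\|h^*\|_{L^{1/b}(0,s)}$. Hölder's inequality now gives (7), since $(1-a)-(b-2/N)=2/N-\tau\ge0$. ∎

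Define the threshold

$$\Lambda_*(p,q)=\begin{cases}\infty&\text{if }(p,q)\text{ is subcritical},\\ 2^{-2/N}H(b)^{-1}=(m_0/2)^{2/N}&\text{if }(p,q)\text{ is critical}.\end{cases}$$

**Proposition 5.** *Let $(p_n,q_n)\to(p,q)$, and let $(u_n,v_n)$ be eigenpairs for $(p_n,q_n)$ with $\limsup\lambda_n<\Lambda_*(p,q)$. Then $\|u_n\|_\infty+\|v_n\|_\infty\le C$ for all large $n$.*

The eigenpairs are not assumed to be bounded, so this is also a regularity statement.

*Proof.* We take $n$ large and drop the index. All constants are independent of $n$. Put

$$A(s)=\int_0^s(u^*)^{p+1},\qquad B(s)=\int_0^s(v^*)^{q+1}.$$

These functions are concave and increase from $0$ to $1$ on $[0,|\Omega|]$. Hence $s/|\Omega|\le A,B\le1$.

Apply Lemma 4 to $u$, and to $v$ with $a$ and $b$ exchanged. Let $L$ be the larger of the two constants. Since $b=\tau+(1-a)$ and $a=\tau+(1-b)$, the triangle inequality gives, for a.e. $s<\delta$,

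$$\begin{aligned}A^{1-a}&\le(sA')^{1-a}+\big[\lambda Ls^{2/N-\tau}B^\tau\big]\,B^{1-a},\\ B^{1-b}&\le(sB')^{1-b}+\big[\lambda Ls^{2/N-\tau}A^\tau\big]\,A^{1-b}.\end{aligned} \tag{9}$$

We claim that, for suitable $k$, $\delta$, $\gamma>0$ and $\theta_0\in(0,1)$, both brackets are at most

$$\theta(s):=\theta_0\max\{A(s),B(s)\}^\gamma .$$

- *Critical limit.* Use $L=k\max\{H(a),H(b)\}$. By the hypothesis and the continuity of $H$, we have $\lambda L\le\theta_0<1$ if $k$ is close to $2^{2/N}$. Also $s^{2/N-\tau}\le1$ and $\tau\ge1/N$. Take $\gamma=1/N$.
- *Subcritical limit.* Fix any $k$ and use the first value of $L$, so that $\lambda L\le C$. Fix $\gamma>0$ such that $2\gamma\le2/N-\max\{\tau,0\}$ for all large $n$. Since $1/|\Omega|\le B/s\le1/s$, the first bracket is at most $Cs^{2/N}(B/s)^\tau\le Cs^{2\gamma}\le C\delta^\gamma B^\gamma$. The second is estimated in the same way. Now decrease $\delta$.

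Raise the two lines of (9) to the powers $p+1$ and $q+1$. By convexity, $(x+\theta y)^{p+1}\le(1-\theta)^{-p}x^{p+1}+\theta y^{p+1}$ for $x,y\ge0$. Hence

$$A\le(1-\theta)^{-p}sA'+\theta B,\qquad B\le(1-\theta)^{-q}sB'+\theta A .$$

Add these inequalities and put $M=A+B\le2$. Since $\theta\le\min\{\theta_0,M^\gamma\}$,

$$M\le(1-\theta)^{-1-p-q}\,sM'\le(1+CM^\gamma)\,sM'.$$

Equivalently,

$$\frac1s\le\Big(\log M+\frac C\gamma M^\gamma\Big)'.$$

Integrating over $(s,\delta)$ gives $\log(\delta/s)\le\log(2/M(s))+C$, that is, $M(s)\le Cs$. Finally, $M(s)/s\to\|u\|_\infty^{p+1}+\|v\|_\infty^{q+1}$ as $s\to0$. ∎

## 5. The strict inequality

**Proposition 6.** *$\Lambda(p,q)<\Lambda_*(p,q)$ for every $(p,q)\in\mathcal A'$.*

*Proof.* Only critical pairs need proof. By symmetry assume $q\le p<N$, and fix $\kappa$ with $1<\kappa<N/p$. We show that a boundary bubble gains a term of order $\varepsilon$, while all errors are $O(\varepsilon^\kappa)$.

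*Step 1: decay.* Criticality gives

$$(N-2)(q+1)=N+N\tfrac{q+1}{p+1},\qquad(N-2)(p+1)=N+N\tfrac{p+1}{q+1},$$

$$((N-2)q-2)(p+1)=N+Nq .$$

Since $pq>1$ and $p\ge q$, all three numbers exceed $N+N/p$. So (C) yields $U^{p+1}+V^{q+1}\le C|x|^{-N-\kappa}$. Put

$$U_\varepsilon=\varepsilon^{-N/(p+1)}U(\cdot/\varepsilon),\qquad V_\varepsilon=\varepsilon^{-N/(q+1)}V(\cdot/\varepsilon),$$

$$f=U_\varepsilon^p=-\Delta V_\varepsilon,\qquad g=V_\varepsilon^q=-\Delta U_\varepsilon .$$

Then $U_\varepsilon^{p+1}+V_\varepsilon^{q+1}\le C\varepsilon^\kappa|x|^{-N-\kappa}$. The numbers $a,b,1-a,1-b$ are all at most $a$, and $(N+\kappa)a<N$ because $\kappa p<N$. Hence, with $L^1$ norms taken over any fixed ball,

$$\|f\|_1\le C\varepsilon^{\kappa a},\quad\|g\|_1\le C\varepsilon^{\kappa b},\quad\|U_\varepsilon\|_1\le C\varepsilon^{\kappa(1-a)},\quad\|V_\varepsilon\|_1\le C\varepsilon^{\kappa(1-b)}. \tag{10}$$

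*Step 2: the centre.* Take a ball that contains $\Omega$ and whose boundary touches $\partial\Omega$. Choose coordinates so that a touching point is $0$ and $\Omega\subset\{|x|^2<2Rx_N\}$. Near $0$, the domain is the epigraph of a function with positive definite Hessian. Therefore $x\cdot\nu\ge0$ on $\partial\Omega$ near $0$.

The sets $\Omega/\varepsilon$ lie in the upper half-space and converge to it. They omit the set $\{\frac12<|y|<1,\ 0<y_N<\frac\varepsilon{8R}\}$, on which $U$ and $V$ are bounded below. Thus, for some $c>0$ and all small $\varepsilon$,

$$m_\varepsilon:=\max\Big\{\int_\Omega U_\varepsilon^{p+1},\int_\Omega V_\varepsilon^{q+1}\Big\}\le\frac{m_0}2-c\varepsilon,\qquad\text{and}\qquad m_\varepsilon\to\frac{m_0}2 . \tag{11}$$

*Step 3: comparison.* The function $w=U_\varepsilon-K(g-\bar g)$ satisfies $-\Delta w=\bar g\le C\varepsilon^{\kappa b}$. On $\partial\Omega$,

$$\partial_\nu w=\partial_\nu U_\varepsilon=-\frac{x\cdot\nu}{N\omega_N|x|^N}\int_{\{|y|<|x|\}}g\,dy .$$

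This is nonpositive near $0$, and by (10) it is at most $C\varepsilon^{\kappa b}$ elsewhere. So (D) gives $w\le\overline{U_\varepsilon}+C\varepsilon^{\kappa b}\le C\varepsilon^{\kappa(1-a)}$, where we used (10) and $b>1-a$. Since $K(g-\bar g)$ has mean zero and $f\ge0$,

$$J:=\int_\Omega(f-\bar f)K(g-\bar g)=\int_\Omega f\,(U_\varepsilon-w)\ge\int_\Omega U_\varepsilon^{p+1}-C\varepsilon^\kappa .$$

By (3), the same argument applies with the two components exchanged. Hence $J\ge m_\varepsilon-C\varepsilon^\kappa$.

*Step 4: conclusion.* Since $|f-\bar f|\le\max\{f,\bar f\}$, (10) gives $\|f-\bar f\|_{1/a}\le(m_\varepsilon+C\varepsilon^\kappa)^a$. Likewise $\|g-\bar g\|_{1/b}\le(m_\varepsilon+C\varepsilon^\kappa)^b$. By (4) and (11), and because $\kappa>1$,

$$\Lambda\le\frac{(m_\varepsilon+C\varepsilon^\kappa)^{1+2/N}}{m_\varepsilon-C\varepsilon^\kappa}\le m_\varepsilon^{2/N}+C'\varepsilon^\kappa<\Big(\frac{m_0}2\Big)^{2/N}=\Lambda_*$$

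for small $\varepsilon$. ∎

## 6. Proof of the theorem

**Compactness of ground states.** Let $(p_n,q_n)\to(p,q)$ in $\mathcal A'$, and let $(u_n,v_n)$ be ground states with eigenvalues $\Lambda_n$. Upper semicontinuity and Proposition 6 give

$$\limsup\Lambda_n\le\Lambda(p,q)<\Lambda_*(p,q).$$

By Proposition 5, $u_n$ and $v_n$ are bounded in $L^\infty$ for large $n$. By (A), they are then bounded in every $W^{2,r}$ with $r<\infty$. Along a subsequence we therefore have:

- $(u_n,v_n)\to(u,v)$ weakly in every $W^{2,r}$ and strongly in every $C^{1,\eta}(\overline\Omega)$, $\eta<1$;
- $\Lambda_n\to\lambda\le\Lambda(p,q)$;
- $\phi_{q_n}(v_n)\to\phi_q(v)$ uniformly, since $q>0$;
- $\phi_{p_n}(u_n)\to f$ weak-$*$ in $L^\infty$, and $f=\phi_p(u)$ on $\{u\neq0\}$ by pointwise convergence there.

The limit satisfies the Neumann conditions and

$$-\Delta u=\lambda\phi_q(v),\quad-\Delta v=\lambda f,\quad\|u\|_{p+1}=\|v\|_{q+1}=1,\quad\int_\Omega\phi_q(v)=0.$$

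The last two conditions show that $v$ is not constant, so $\lambda>0$. By Lemma 2, $(u,v)$ is an eigenpair. By Lemma 1, $\lambda\ge\Lambda(p,q)$. Thus $\lambda=\Lambda(p,q)$ and $(u,v)$ is a ground state.

Let $0<\zeta<\zeta'<\min\{q,1\}$. The functions $v_n$ are bounded in $C^1(\overline\Omega)$, so $\phi_{q_n}(v_n)$ is bounded in $C^{0,\zeta'}$ for large $n$. By (A), $u_n$ is bounded in $C^{2,\zeta'}$, and hence $u_n\to u$ in $C^{2,\zeta}$. If $p>0$, the same argument gives $v_n\to v$ in $C^{2,\eta}$ for $0<\eta<\min\{p,1\}$.

**Existence, continuity and (i).** Subcritical ground states exist by Lemma 3. For a critical $(p,q)\in\mathcal A'$, apply the compactness just proved to the subcritical pairs $(p-1/n,q)$. So ground states exist on all of $\mathcal A'$. Applying compactness to arbitrary subsequences then shows that $\Lambda$ is continuous on $\mathcal A'$.

By Lemma 1, $c_{p,q}=\tau\Lambda^{1/\tau}$ is achieved and continuous on $\mathcal A'\setminus\mathcal H$. Moreover, every least energy solution for $(p_n,q_n)$ is a ground state rescaled by (6), with $m_n=\Lambda_n^{1/\tau_n}$. If $pq\ne1$, then $m_n\to\Lambda^{1/\tau}$, and (i) follows from the compactness of ground states.

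**Proof of (ii).** Now $\tau_n\to0$ with the sign of $p_nq_n-1$, and $\Lambda_n\to\mu_{1,q}\ne1$. The sup norms of both components of the ground states are bounded above by Proposition 5. They are bounded away from zero by the normalization in (5). So the least energy solutions satisfy

$$\|u_n\|_\infty\asymp m_n^{1/(p_n+1)},\qquad\|v_n\|_\infty\asymp m_n^{1/(q_n+1)},\qquad c_{p_n,q_n}=\tau_nm_n,$$

where $m_n=\exp(\tau_n^{-1}\log\Lambda_n)$.

If $\tau_n$ and $\log\mu_{1,q}$ have opposite signs, then $m_n\to0$ and all three quantities tend to $0$. If they have the same sign, then $m_n\ge e^{c/|\tau_n|}$ for some $c>0$ and all large $n$. Both norms and $|c_{p_n,q_n}|$ then tend to $\infty$, and $c_{p_n,q_n}$ has the sign of $\tau_n$. This gives the four entries of the table. ∎

## References

[ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, *Comm. Pure Appl. Math.* 12 (1959).

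[BR] V. Bayle, C. Rosales, Some isoperimetric comparison theorems for convex bodies in Riemannian manifolds, *Indiana Univ. Math. J.* 54 (2005); arXiv:math/0311304.

[CK] M. Comte, M. C. Knaap, Existence of solutions of elliptic equations involving critical Sobolev exponents with Neumann boundary condition in general domains, *Differential Integral Equations* 4 (1991).

[DRW] O. Druet, F. Robert, J. Wei, The Lin–Ni's problem for mean convex domains, *Mem. Amer. Math. Soc.* 218 (2012).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HV] J. Hulshof, R. C. A. M. van der Vorst, Asymptotic behaviour of ground states, *Proc. Amer. Math. Soc.* 124 (1996), 2423–2431.

[Lb] E. H. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, *Ann. of Math.* 118 (1983).

[Ls] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, I, *Rev. Mat. Iberoamericana* 1 (1985), 145–201.

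[MS] C. Maderna, S. Salsa, Symmetrization in Neumann problems, *Applicable Anal.* 9 (1979).

[PST] A. Pistoia, D. Schiera, H. Tavares, Existence of solutions on the critical hyperbola for a pure Lane–Emden system with Neumann boundary conditions, *Int. Math. Res. Not.* (2024); arXiv:2211.04839.

[PW] E. Parini, T. Weth, Existence, unique continuation and symmetry of least energy nodal solutions to sublinear Neumann problems, *Math. Z.* 280 (2015).

[SST] A. Saldaña, D. Schiera, H. Tavares, On least energy solutions to a pure Neumann Lane–Emden system: convergence, symmetry breaking, and multiplicity, arXiv:2412.09512.

[ST1] A. Saldaña, H. Tavares, Least energy nodal solutions of Hamiltonian elliptic systems with Neumann boundary conditions, *J. Differential Equations* 265 (2018); arXiv:1706.08391.

[ST2] A. Saldaña, H. Tavares, On the least-energy solutions of the pure Neumann Lane–Emden equation, *NoDEA* 29 (2022); arXiv:2101.07707.

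[T] G. Talenti, Elliptic equations and rearrangements, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) 3 (1976).

[WZ] Q. Wu, W. Zou, Radial solutions of pure Neumann Hénon–Lane–Emden systems on balls and the weighted critical hyperbola, arXiv:2611.40753.
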